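\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\cycles}{cycles}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gloop}{gg}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\falling}[1]{\underline{\underline{#1}}}
\newcommand{\rising}[1]{\overline{\overline{#1}}}

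\title{Spherical Inner Product Polynomials\\ on Planar and $K_5$-Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jones and Potechin associate to each multigraph $G$ a polynomial $p_G$ in the inner products of random unit vectors in $\R^n$. They conjectured that if $G\cup H$ is planar and has $o(\log n/\log\log n)$ edges, then $\E[p_Gp_H]$ is non-negative and is asymptotically a weighted count of the partitions of $G\cup H$ into alternating cycles. We prove this conjecture, and we extend it to graphs with no $K_5$ minor, the largest minor-closed class for which it can hold.

We also allow many more edges. If the graphs have $s$ vertices and $m$ edges each, the expectation is non-negative whenever $n\ge 2^{O(s)}m$, and the conjectured formula is correct up to a factor $\exp(\pm 2^{O(s)}m^2/n)$. For fixed $s$ the formula therefore holds for $m=o(\sqrt n)$, which is optimal. Finally, we show that planarity alone does not imply non-negativity in every dimension, by giving a counterexample for $n=3$.
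\end{abstract}

\section{Introduction}

For a basis which is only almost orthogonal, the first things to understand are the sign and the size of the inner products that fail to vanish. Jones and Potechin~\cite{JP} constructed such a basis for the invariant polynomials in independent random vectors $x_v\in\R^n$, $v\in V$. It has one polynomial $p_G$ for each graph $G$ on $V$, and its behavior depends on the distribution of the vectors:
\begin{enumerate}
\item For Gaussian vectors, $\E[p_Gp_H]$ is a weighted count of the ways to split the edges into closed trails which alternate between $G$ and $H$.
\item For Boolean vectors, where hypergraphs are also allowed, $\E[p_Gp_H]$ counts certain labelings of the edges.
\item For uniformly random unit vectors, $\E[p_Gp_H]$ is a sum of terms of both signs, and the largest terms may cancel.
\end{enumerate}

This paper is about the third case. Let $n\ge2$, and let $\Pi_d$ be the orthogonal projection of $(\R^n)^{\otimes d}$ onto the symmetric traceless tensors. For a loopless multigraph $G$, the polynomial $p_G$ is obtained by placing the tensor $\Pi_{\deg(v)}x_v^{\otimes\deg(v)}$ at each vertex $v$ and contracting along the edges. The entries of these tensors are the monic spherical harmonics, so this is the ``spherical harmonic sum'' definition of~\cite{JP}. For example, a double edge gives $\ip{x_1}{x_2}^2-1/n$.

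The inner products can be negative. If $G$ and $H$ are complementary 5-cycles in $K_5$, then by~\cite[Appendix C]{JP},
\begin{equation}\label{eq:k5}
\E[p_Gp_H]=\frac{-8(n-1)(n-2)(n-4)}{n^8(n+2)^4}.
\end{equation}
Jones and Potechin conjectured that planarity rules out this behavior. Write $G\cup H$ for the multigraph whose edge set is the disjoint union of $E(G)$ and $E(H)$. An \emph{alternating cycle} is a cycle of $G\cup H$, with no repeated vertex and possibly of length two, whose edges come alternately from $G$ and $H$. Let
\[
Z(G,H)=\sum_{\pi}n^{|\pi|},
\]
where $\pi$ ranges over the partitions of the edges of $G\cup H$ into alternating cycles. These partitions are the ``simple matchings'' of~\cite{JP}.

\begin{conjecture}[{\cite[Section 3.1]{JP}}]\label{conj:jp}
Suppose that $G\cup H$ is loopless and planar, with $o(\log n/\log\log n)$ edges. Then
\[
\E[p_Gp_H]=(1\pm o(1))\,n^{-|E(G)|-|E(H)|}\,Z(G,H).
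\]
In particular, the expectation vanishes when $Z(G,H)=0$.
\end{conjecture}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ and $H$ be loopless multigraphs on the same $s$ vertices, with $m\ge1$ edges each, such that $G\cup H$ has no $K_5$ minor.
\begin{enumerate}
\item[(i)] If $Z(G,H)=0$, then $\E[p_Gp_H]=0$ for every $n\ge2$.
\item[(ii)] If $n\ge 2^{28s}m$, then $\E[p_Gp_H]\ge0$. More precisely,
\[
\E[p_Gp_H]=e^{\theta}\,n^{-2m}\,Z(G,H)\qquad\text{for some $\theta$ with }\ |\theta|\le \frac{2^{28s}m^2}{n}.
\]
\end{enumerate}
\end{theorem}

Conjecture~\ref{conj:jp} follows, since deleting isolated vertices gives $s\le 2m$. (If $G$ and $H$ have different numbers of edges, both sides of the conjecture are zero.) The theorem goes past the conjecture in three ways.
\begin{enumerate}
\item Planarity is weakened to excluding $K_5$. By~\eqref{eq:k5}, no larger minor-closed class is possible. This also explains why no negative example based on $K_{3,3}$ was found in~\cite{JP}.
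\item The asymptotic formula holds for $m\le\frac1{60}\log_2n$ with any number of vertices, and for $m\le n^{1/2-\Omega(1)}$ if $s=o(\log n)$. For fixed $s$ it holds for $m=o(\sqrt n)$, and this range is optimal (Example~\ref{ex:sharp}).
\item For fixed $s$, non-negativity holds until $m$ is a constant fraction of $n$. Up to that constant, this is the whole range $m\le n-1$ in which~\cite{JP} shows the $p_G$ to be linearly independent.
\end{enumerate}

One might hope that planarity gives non-negativity with no condition on $n$ at all. This is false.

\begin{theorem}\label{thm:small}
For $n=3$, there are loopless multigraphs $G,H$ on eight vertices such that $G\cup H$ is planar and $\E[p_Gp_H]<0$. For $n=2$ and $n=4$, we have $\E[p_Gp_H]\ge0$ for all loopless multigraphs $G,H$.
\end{theorem}

We do not know whether the exponential dependence on $s$ in Theorem~\ref{thm:main} is needed, or whether there is a planar counterexample to non-negativity in some dimension $n\ge5$.

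\subsection{Outline}

In Section~\ref{sec:cuts} we show that the inner product vanishes unless $G\cup H$ satisfies a cut condition. For graphs with no $K_5$ minor, a theorem of Fan and Zhang turns this condition into a partition into alternating cycles. This proves part (i) of Theorem~\ref{thm:main}, and also a second, purely combinatorial conjecture from~\cite{JP}. In Section~\ref{sec:cumulants} we expand the inner product in cumulants and bound them. In Section~\ref{sec:formula} we prove part (ii). Section~\ref{sec:limits} shows the limits of the theorem and proves Theorem~\ref{thm:small}, using a calculation in Appendix~\ref{app:planar}.

\subsection{Organizing the cancellations}

The difficulty in Conjecture~\ref{conj:jp}, as explained in~\cite{JP}, is that the cancellations at different vertices compete for the same terms. We avoid pairing up terms altogether. Instead, we write a normalized inner product as
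\[
\sum_{\pi}\prod_{A\in\pi}\kappa(A),
\]
where $\pi$ ranges over all partitions of the edge set. The cumulants $\kappa(A)$ have three properties: they equal $n$ on alternating cycles, they are $O(n)$ on every fixed set $A$, and they vanish on sets which violate the cut condition. The last property holds because the cut condition is preserved by disjoint unions, and it accounts for all of the cancellations that we need.

Now suppose that a block $A$ has nonzero cumulant and is not an alternating cycle. If there is no $K_5$ minor, then $A$ splits into two or more alternating cycles, which together are worth at least $n^2$. The partitions into alternating cycles therefore dominate. To reach polynomially many edges, we make this comparison one cycle at a time, by induction on the edge set.

\subsection{Related work}

We know of no earlier progress on Conjecture~\ref{conj:jp} beyond~\cite{JP} itself. We use the inner product formula proved there (Lemma~\ref{lem:jp}), and our Lemma~\ref{lem:cut} extends their cancellation at a cut vertex to arbitrary edge cuts. Expectations of products of inner products were expressed through circuit partitions by Moore and Russell~\cite{MR}. Kunisky, Moore and Wein~\cite{KMW} construct a related almost orthogonal basis for invariants of a tensor, where $\sqrt n$ is again the critical degree. Their tensor cumulants are different from the cumulants used here.

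Partitions into alternating cycles are a special case of \emph{compatible circuit decompositions}. These were found in planar graphs by Fleischner~\cite{F} and by Fleischner and Frank~\cite{FF}, and in graphs with no $K_5$ minor by Fan and Zhang~\cite{FZ}; see~\cite{FBZZ} for a refinement. The two 5-cycles in $K_5$ are the standard obstruction in that theory. The theorem of Fan and Zhang is the one deep result that we use.

The inner product $\E[p_Gp_H]$ is also a \emph{spin network} for the orthogonal group; compare~\cite{FK}. Our argument for $n=4$ is the one which Baez and Christensen~\cite{BC} use for simple $SO(4)$ spin networks, and the counterexample for $n=3$ reflects the negative sign of the Wigner $6j$ symbol with all spins equal to $2$. The induction in Section~\ref{sec:formula} is in the style of Dobrushin's and Shearer's arguments for lattice gases; see~\cite{SS}.

\section{Cuts and Alternating Cycles}\label{sec:cuts}

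Fix loopless multigraphs $G,H$ on $V$, and let $E$ be the edge set of $G\cup H$. Parallel edges are distinct elements of $E$. For $B\subseteq E$, let $G_B$ and $H_B$ be the multigraphs formed by the $G$-edges and the $H$-edges of $B$. We call $B$ \emph{balanced} if $G_B$ and $H_B$ have the same degree $d_B(v)$ at each vertex $v$. In this case $\sum_v d_B(v)=|B|$. Following~\cite{JP}, we write
\[
x^{\rising{k}}=x(x+2)\cdots(x+2k-2),\qquad x^{\falling{k}}=x(x-2)\cdots(x-2k+2).
\]

\begin{definition}
An element $M\in\PM(B)$ chooses, at each vertex, a perfect matching of the edges of $B$ incident to that vertex. Following the matched edges splits $B$ into closed trails, and $\cycles(M)$ is the number of these trails. A matched pair is a \emph{$G$-pair}, an \emph{$H$-pair} or a \emph{$(G,H)$-pair} according to where its edges come from. The number of $G$-pairs at $v$ is $g_M(v)$.
\end{definition}

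We use two formulas for the inner product.

\begin{lemma}[{\cite[Section 3.1]{JP}}]\label{lem:jp}
If $B$ is not balanced, then $\E[p_{G_B}p_{H_B}]=0$. If $B$ is balanced, then
\[
\E[p_{G_B}p_{H_B}]=\prod_{v}\frac{1}{n^{\rising{d_B(v)}}}\sum_{M\in\PM(B)}n^{\cycles(M)}\prod_{v}\frac{(-2)^{g_M(v)}\,g_M(v)!}{(n+2d_B(v)-4)^{\falling{g_M(v)}}}.
\]
\end{lemma}

\begin{lemma}\label{lem:tensor}
Let $B$ be balanced. At each vertex $v$ place the tensor $\Pi_{d_B(v)}$, with its row indices on the $G$-edges at $v$ and its column indices on the $H$-edges at $v$. If $\mathcal N(B)$ is the result of contracting along all edges of $B$, then
\[
\E[p_{G_B}p_{H_B}]=\mathcal N(B)\prod_v\frac{d_B(v)!}{n^{\rising{d_B(v)}}}.
\]
\end{lemma}
\begin{proof}
For a uniform unit vector $x$, the tensor $n^{\rising{d}}\,\E[x^{\otimes2d}]$ is the sum, over perfect matchings of its $2d$ indices, of the corresponding products of Kronecker deltas. Apply $\Pi_d\otimes\Pi_d$. A matching with a pair inside either half gives zero, and each of the other $d!$ matchings gives $\Pi_d$. Thus $\E[\Pi_dx^{\otimes d}\otimes\Pi_dx^{\otimes d}]=d!\,\Pi_d/n^{\rising{d}}$. Use this at each vertex.
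\end{proof}

For $S\subseteq V$, let $\delta_B(S)$ be the set of edges of $B$ with exactly one endpoint in $S$. A \emph{star} is the set of all $G$-edges at some vertex, or the set of all $H$-edges at some vertex.

\begin{definition}
A set $B\subseteq E$ is \emph{admissible} if $|P\cap\delta_B(S)|\le\frac12|\delta_B(S)|$ for every star $P$ and every $S\subseteq V$.
\end{definition}

\begin{fact}\label{fact:adm}
Admissible sets are balanced, and a disjoint union of admissible sets is admissible.
\end{fact}
\begin{proof}
For the first claim, take $S=\{v\}$. For the second, add the inequalities.
\end{proof}

\begin{lemma}\label{lem:cut}
If $B$ is not admissible, then $\E[p_{G_B}p_{H_B}]=0$ for every $n\ge2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:jp} we may assume that $B$ is balanced. Suppose that a star $P$ at $v$ contains more than half of $\delta_B(S)$. Replacing $S$ by its complement if necessary, assume $v\notin S$.

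In $\mathcal N(B)$, first contract the edges with both endpoints in $S$. The vertices of $S$ then give one orthogonally invariant tensor, with an index for each edge of $\delta_B(S)$. By the first fundamental theorem of invariant theory~\cite{W}, this tensor is a linear combination of products of Kronecker deltas, indexed by the perfect matchings of $\delta_B(S)$. Each such matching pairs two edges of $P$. It therefore contracts two row indices or two column indices of $\Pi_{d_B(v)}$, which gives zero. Hence $\mathcal N(B)=0$.
\end{proof}

This is the only place where we find a cancellation directly. It holds for all graphs. The excluded minor enters through the next theorem, in which a circuit is a connected 2-regular subgraph.

\begin{theorem}[Fan and Zhang {\cite[Theorem 1.1]{FZ}}]\label{thm:fz}
Let $\Gamma$ be an Eulerian multigraph with no $K_5$ minor. At each vertex, fix a partition of the incident edges. Suppose that $|P\cap T|\le|T|/2$ for every part $P$ and every edge cut $T$. Then the edges of $\Gamma$ can be partitioned into circuits, each of which contains at most one edge of each part.
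\end{theorem}

\begin{corollary}\label{cor:split}
If $G\cup H$ has no $K_5$ minor, then every admissible $B\subseteq E$ can be partitioned into alternating cycles.
\end{corollary}
\begin{proof}
Since $B$ is balanced, its connected components are Eulerian. Apply Theorem~\ref{thm:fz} to each component, with the two stars at each vertex as the parts. A circuit with at most one edge in each star is an alternating cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If $Z(G,H)=0$, then $E$ is not admissible by Corollary~\ref{cor:split}. Now apply Lemma~\ref{lem:cut}.
\end{proof}

\subsection{Uncancelled matchings}

As a step towards Conjecture~\ref{conj:jp}, Jones and Potechin posed a combinatorial conjecture at the end of~\cite[Section 3.1]{JP}. We do not need it, but it follows quickly from Corollary~\ref{cor:split}.

Let $G$ and $H$ have maximum degree at most 2, and let $M\in\PM(E)$ have only $(G,H)$-pairs. Draw each trail of $M$ as a circle. A vertex which is visited twice by the same trail gives a chord, and the chord cuts that trail into two arcs. Let $\gloop(M)$ be the set of chords for which one of the arcs begins and ends with $G$-edges. Put $s_M=\sum_{X}(-1)^{|X|}$, where $X$ ranges over the sets of pairwise non-crossing chords in $\gloop(M)$. The conjecture is the planar case of the following statement.

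\begin{proposition}
If $G\cup H$ has no $K_5$ minor and $s_M\ne0$, then $E$ can be partitioned into at least $\cycles(M)$ alternating cycles.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:split}, it is enough to show that the edge set $B$ of each trail is admissible. Suppose that a star $P$ at $v$ contains more than half of $\delta_B(S)$, where $v\notin S$. This cut has even size and $|P|\le2$, so $\delta_B(S)=P$ and $|P|=2$.

The trail therefore visits $v$ twice. One of the two arcs begins and ends with the edges of $P$ and has all of its interior vertices in $S$. The other arc begins and ends with the edges of the other star at $v$ and avoids $S$. Thus the chord at $v$ lies in $\gloop(M)$ and crosses no other chord. Adding or removing this chord reverses the sign of each term of $s_M$, so $s_M=0$, a contradiction.
\end{proof}

\section{Cumulants of the Inner Product}\label{sec:cumulants}

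Throughout this section $n\ge4$ and $\nu=n-2$. The vertex factors in Lemma~\ref{lem:jp} do not split as products over the trails through a vertex. We repair this by changing the normalization and adding some structure to the matchings.

\begin{definition}
A \emph{decorated matching} of $B$ consists of $M\in\PM(B)$ together with the following data at each vertex $v$:
\begin{enumerate}
\item[(i)] A bijection from the $G$-pairs at $v$ to the $H$-pairs at $v$. A $G$-pair together with its image is a \emph{link}. The links and the $(G,H)$-pairs at $v$ are the \emph{items} at $v$.
\item[(ii)] A permutation of the items at $v$. Its orbits are called \emph{clusters}.
\end{enumerate}
A cluster consisting of $a$ $(G,H)$-pairs and $b$ links contains $a+2b$ pairs in total. We give it the weight
\[
(-2)^{b}\,2^{a+b-1}\,\nu^{1-a-2b}.
\]
The weight of a decorated matching is $n^{\cycles(M)}$ times the product of the weights of its clusters. Let $\Phi(B)$ be the total weight of all decorated matchings of $B$, so that $\Phi(\emptyset)=1$.
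\end{definition}

\begin{lemma}\label{lem:phi}
If $B$ is balanced, then
\[
\E[p_{G_B}p_{H_B}]=\Phi(B)\prod_v\frac{\nu^{d_B(v)}}{\nu^{\rising{d_B(v)}}\;n^{\rising{d_B(v)}}}.
\]
If $B$ is not admissible, then $\Phi(B)=0$.
\end{lemma}
\begin{proof}
Let $B$ be balanced. Fix $M$ and $v$, and write $d=d_B(v)$ and $g=g_M(v)$. There are $g!$ bijections, and each one gives $d-g$ items. If the permutation has $r$ orbits, the weights of the clusters at $v$ multiply to $(-2)^g\,2^{d-g-r}\nu^{r-d}$. The sum of $2^{k-r}\nu^r$ over all permutations of $k$ items is $\nu^{\rising{k}}$. Therefore
\begin{equation}\label{eq:phi}
\Phi(B)=\sum_{M\in\PM(B)}n^{\cycles(M)}\prod_v(-2)^{g}\,g!\;\nu^{\rising{d-g}}\,\nu^{-d},
\end{equation}
where $d$ and $g$ depend on $v$. Since $\nu^{\rising{d}}=\nu^{\rising{d-g}}\,(n+2d-4)^{\falling{g}}$, the first claim follows from Lemma~\ref{lem:jp}.

An unbalanced set has no decorated matchings, because the bijection in (i) cannot exist at every vertex. For a balanced set which is not admissible, combine the first claim with Lemma~\ref{lem:cut}.
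\end{proof}

\begin{definition}
Two trails of a decorated matching are \emph{adjacent} if some cluster contains a pair from each of them. The decorated matching is \emph{connected} if the resulting graph on its trails is connected. For nonempty $A\subseteq E$, the \emph{cumulant} $\kappa(A)$ is the total weight of the connected decorated matchings of $A$.
\end{definition}

\begin{lemma}\label{lem:expansion}
For every $B\subseteq E$,
\begin{equation}\label{eq:expansion}
\Phi(B)=\sum_{\pi}\prod_{A\in\pi}\kappa(A),
\end{equation}
where $\pi$ ranges over all partitions of $B$. Moreover, $\kappa(A)=n$ if $A$ is an alternating cycle, and $\kappa(A)=0$ if $A$ is not admissible.
\end{lemma}
\begin{proof}
The connected components of a decorated matching partition $B$. Each cluster lies in one component, so the links and permutations restrict to the components. Conversely, connected decorated matchings on the blocks of a partition combine into a decorated matching of $B$ with those components. The weight is multiplicative, which proves~\eqref{eq:expansion}.

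An alternating cycle has exactly one decorated matching. It has one trail and all of its clusters have weight $1$, so the cumulant is $n$.

For the last claim, use induction on $|A|$. If $A$ is not admissible, then by Fact~\ref{fact:adm} every partition of $A$ has a block which is not admissible. By induction, all terms of~\eqref{eq:expansion} with at least two blocks vanish. Hence $\kappa(A)=\Phi(A)$, which is zero by Lemma~\ref{lem:phi}.
\end{proof}

Next we show that every cumulant has order at most $n$. Each extra trail gains a factor of $n$, but attaching it to the others costs a factor of $\nu$.

\begin{lemma}\label{lem:bound}
Let $A$ be nonempty and balanced, and suppose that $\Delta=\max_vd_A(v)$ is at most $\nu$. Then
\[
|\kappa(A)|\le n\,(13\Delta)^{|A|}.
\]
\end{lemma}
\begin{proof}
The weight of a decorated matching has the form $\pm2^t\,n^c\,\nu^{-h}$. Here $c$ is the number of trails, $t$ does not depend on $n$, and $h$ is the sum over clusters of the number of pairs minus one. A cluster with $k$ pairs meets at most $k$ trails, so a connected decorated matching has $h\ge c-1$. Also $c\le|A|/2$, as there are no loops. Using $n\le2\nu$ and $1\le\Delta\le\nu$, we get
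\[
n^c\nu^{-h}\le n\,2^{c-1}\nu^{c-1-h}\le n\,2^{|A|/2}\Delta^{c-h}.
\]
We now sum $2^t\Delta^{c-h}$ over all decorated matchings, connected or not. The calculation which gave~\eqref{eq:phi}, with $\Delta$ in place of both $n$ and $\nu$ and without the signs, yields
\[
|\kappa(A)|\le n\,2^{|A|/2}\sum_{M\in\PM(A)}\Delta^{\cycles(M)}\prod_v2^g\,g!\;\Delta^{\rising{d-g}}\,\Delta^{-d}.
\]
For $k\le\Delta$ we have $k!\le\Delta^k$ and $\Delta^{\rising{k}}\le(3\Delta)^k$. So the factor at $v$ is at most $2^g3^{d-g}\le3^d$, and the product over $v$ is at most $3^{|A|}$.

Finally, let $z_v$ be independent standard Gaussian vectors in $\R^\Delta$. By Isserlis' theorem, as in~\cite{MR,JP}, and then by Cauchy--Schwarz on each edge,
\[
\sum_{M\in\PM(A)}\Delta^{\cycles(M)}=\E\prod_{uv\in A}\ip{z_u}{z_v}\le\prod_v\E\|z_v\|^{2d_A(v)}=\prod_v\Delta^{\rising{d_A(v)}}\le(3\Delta)^{|A|}.
\]
The lemma follows since $9\sqrt2<13$.
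\end{proof}

When there are many parallel edges, this bound grows factorially. The number of partitions into alternating cycles grows factorially too, and the two effects offset each other.

\begin{definition}
Let $N_j(A)$ be the number of sequences $(C_1,\dots,C_j)$ of edge-disjoint alternating cycles whose union is $A$.
\end{definition}

\begin{lemma}\label{lem:compare}
Suppose that $G\cup H$ has $s$ vertices and no $K_5$ minor, and that the degrees of $G$ are at most $\nu$. Let $R=2^{13s}$. Then every nonempty $A\subseteq E$ which is not an alternating cycle satisfies
\begin{equation}\label{eq:compare}
|\kappa(A)|\le n\sum_{j\ge2}R^jN_j(A).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:expansion} we may assume that $A$ is admissible. By Corollary~\ref{cor:split} it splits into $j$ alternating cycles, and $j\ge2$ because $A$ is not itself one. Each cycle has at most $s$ edges and uses at most one edge of each star. Hence $|A|\le sj$ and $\Delta:=\max_vd_A(v)\le j$.

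Put two edges of $A$ in the same class if they are parallel and come from the same one of $G,H$. Let the classes have sizes $l_1,\dots,l_T$. A simple graph on $s$ vertices with no $K_5$ minor has at most $3s$ edges, by Wagner's theorem~\cite{Wag}, so $T\le6s$. An alternating cycle contains at most one edge of each class. Thus different permutations of the edges within the classes send our sequence of cycles to different sequences, and $N_j(A)\ge\prod_il_i!$. Since $\Delta^{l}\le e^\Delta\,l!$ for all $l$, Lemma~\ref{lem:bound} gives
\[
|\kappa(A)|\le n\,13^{|A|}\prod_{i=1}^T\Delta^{l_i}\le n\,13^{sj}e^{6sj}\prod_{i=1}^Tl_i!\le n\,(13e^6)^{sj}N_j(A).
\]
It remains to note that $13e^6<2^{13}$.
\end{proof}

\section{Inner Product Formula for $K_5$-Minor-Free Graphs}\label{sec:formula}

In this section $G$ and $H$ have $m\ge1$ edges each, and the letter $C$ always denotes an alternating cycle. For $B\subseteq E$, write $Z(B)=Z(G_B,H_B)$, with $Z(\emptyset)=1$. Marking one edge and removing the block which contains it gives two recurrences:
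\begin{align}
|B|\,Z(B)&=n\sum_{C\subseteq B}|C|\,Z(B\setminus C),\label{eq:recZ}\\
|B|\,\Phi(B)&=\sum_{\emptyset\ne A\subseteq B}|A|\,\kappa(A)\,\Phi(B\setminus A).\label{eq:recPhi}
\end{align}
The second of these uses~\eqref{eq:expansion}. We show that $\Phi$ nearly satisfies the first.

\begin{lemma}\label{lem:induction}
Suppose that $R\ge3$, that $n\ge12R^2m$, and that~\eqref{eq:compare} holds for all nonempty $A\subseteq E$ other than alternating cycles. Let $\varepsilon=6R^2m/n\le1/2$ and
\[
\Psi(B)=n\sum_{C\subseteq B}|C|\,\Phi(B\setminus C).
\]
Then every $B\subseteq E$ satisfies $\Phi(B)\ge0$ and
\begin{equation}\label{eq:approx}
(1-\varepsilon)\Psi(B)\le|B|\,\Phi(B)\le(1+\varepsilon)\Psi(B).
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $|B|$. The claim is clear for $B=\emptyset$, so let $B$ be nonempty.

We first record what the induction hypothesis says about a proper subset $B'$ of $B$. Since $|C|\ge2$ and $\varepsilon\le1/2$, the lower bound in~\eqref{eq:approx} gives $|B'|\,\Phi(B')\ge n\sum_{C\subseteq B'}\Phi(B'\setminus C)$. As $|B'|\le2m$,
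\begin{equation}\label{eq:remove}
\sum_{C\subseteq B'}\Phi(B'\setminus C)\le\frac{2m}{n}\,\Phi(B').
\end{equation}

Now consider~\eqref{eq:recPhi}. The terms in which $A$ is an alternating cycle add up to $\Psi(B)$. In the other terms $\Phi(B\setminus A)\ge0$ by induction, so we may apply~\eqref{eq:compare}. Below, the inner sums run over sequences of edge-disjoint alternating cycles in $B$:
\begin{align*}
\bigl|\,|B|\,\Phi(B)-\Psi(B)\bigr|
&\le n\sum_{j\ge2}R^j\sum_{(C_1,\dots,C_j)}\bigl(|C_1|+\dots+|C_j|\bigr)\,\Phi\bigl(B\setminus(C_1\cup\dots\cup C_j)\bigr)\\
&=n\sum_{j\ge2}jR^j\sum_{(C_1,\dots,C_j)}|C_1|\,\Phi\bigl(B\setminus(C_1\cup\dots\cup C_j)\bigr)\\
&\le\Psi(B)\sum_{j\ge2}jR^j\Bigl(\frac{2m}{n}\Bigr)^{j-1}.
\end{align*}
The equality is by symmetry. The last line uses~\eqref{eq:remove} to sum over $C_j,C_{j-1},\dots,C_2$ in turn. Put $y=2Rm/n$, which is at most $1/5$. Then
\[
\sum_{j\ge2}jR^j\Bigl(\frac{2m}{n}\Bigr)^{j-1}=R\,\frac{y(2-y)}{(1-y)^2}\le3Ry=\varepsilon.
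\]
This proves~\eqref{eq:approx}. Since $\Psi(B)\ge0$ by induction, it also proves $\Phi(B)\ge0$.
\end{proof}

\begin{corollary}\label{cor:formula}
Under the hypotheses of Lemma~\ref{lem:induction},
\[
\E[p_Gp_H]=e^\theta\,n^{-2m}\,Z(G,H)\qquad\text{for some $\theta$ with }\ |\theta|\le13R^2m^2/n.
\]
\end{corollary}
\begin{proof}
If $E$ is not balanced, both sides vanish. Otherwise, compare~\eqref{eq:approx} with~\eqref{eq:recZ}. Every cycle has at least two edges, so induction on $|B|$ gives
\[
(1-\varepsilon)^{|B|/2}Z(B)\le\Phi(B)\le(1+\varepsilon)^{|B|/2}Z(B).
\]
Thus $\Phi(E)=e^{\theta_1}Z(G,H)$ with $|\theta_1|\le2\varepsilon m=12R^2m^2/n$.

Write $d(v)=d_E(v)$. We have $d(v)\le m$ and $\sum_vd(v)=2m$. The normalizing factor in Lemma~\ref{lem:phi} is
\[
n^{-2m}\prod_v\prod_{i=0}^{d(v)-1}\Bigl(1+\frac{2i}{\nu}\Bigr)^{-1}\Bigl(1+\frac{2i}{n}\Bigr)^{-1}=n^{-2m}e^{-\theta_2},
\]
where $0\le\theta_2\le(1/\nu+1/n)\sum_vd(v)^2\le6m^2/n$. Take $\theta=\theta_1-\theta_2$.
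\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $R=2^{13s}$. Since $s\ge2$, we have $13R^2\le2^{28s}$. The assumption on $n$ therefore gives $n\ge12R^2m$, and in particular the degrees of $G$ are at most $m\le\nu$. Lemma~\ref{lem:compare} supplies~\eqref{eq:compare}, and Corollary~\ref{cor:formula} finishes the proof.
\end{proof}

\begin{remark}
The same proof gives a version which does not depend on the number of vertices. Suppose that $G$ has maximum degree $D$, that all alternating cycles have length at most $\ell$, where $\ell\ge2$, and that every admissible set splits into alternating cycles. A union of $j$ alternating cycles has at most $j\ell$ edges, so Lemma~\ref{lem:bound} gives~\eqref{eq:compare} with $R=(13D)^\ell$. Corollary~\ref{cor:formula} then applies with this $R$ whenever $n\ge12R^2m$.

Besides graphs with no $K_5$ minor, this covers all bipartite $G\cup H$. Indeed, if we direct the $G$-edges from left to right and the $H$-edges from right to left, then a balanced set has equal indegree and outdegree everywhere, and so it splits into directed cycles.
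\end{remark}

\section{Limits of the Formula}\label{sec:limits}

We first show that the dependence on $m$ and $n$ in the bound on $\theta$ cannot be improved, even with two vertices.

\begin{example}\label{ex:sharp}
Let $G=H$ consist of $m$ parallel edges. Then $Z(G,H)=m!\,n^m$, and $\mathcal N(E)=\tr\Pi_m$ is the dimension of the spherical harmonics of degree $m$, namely $\frac{n+2m-2}{n+m-2}\binom{n+m-2}{m}$. By Lemma~\ref{lem:tensor},
\[
e^\theta=\frac{n+2m-2}{n+m-2}\prod_{i=0}^{m-1}\frac{n(n-1+i)}{(n+2i)^2}.
\]
For $m\le n$ this gives $\theta=-\frac{3m^2}{2n}+O\bigl(\frac mn+\frac{m^3}{n^2}\bigr)$. In particular, the asymptotic formula in Conjecture~\ref{conj:jp} fails when $m$ has order $\sqrt n$.
\end{example}

We now turn to small dimensions. Let $G$ consist of the triangles $125$ and $346$ and a double edge $78$. Let $H$ consist of the triangles $147$ and $238$ and a double edge $56$. Figure~\ref{fig:planar} shows that $G\cup H$ is planar. In Appendix~\ref{app:planar} we compute
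\begin{equation}\label{eq:planar}
\E[p_Gp_H]=\frac{4(n-1)(n-2)(n+4)(n^2+4n-24)}{n^{10}(n+2)^7}.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,every node/.style={circle,draw,inner sep=1.5pt,font=\small}]
\node (1) at (-1.5,1.1) {1};
\node (2) at (1.5,1.1) {2};
\node (3) at (1.5,-1.1) {3};
\node (4) at (-1.5,-1.1) {4};
\node (5) at (0,0.5) {5};
\node (6) at (0,-0.5) {6};
\node (7) at (-2.7,0) {7};
\node (8) at (2.7,0) {8};
\draw[thick] (1)--(2) (1)--(5) (2)--(5) (3)--(4) (3)--(6) (4)--(6);
\draw[thick] (7) to[out=90,in=90,looseness=1.1] (8);
\draw[thick] (7) to[out=-90,in=-90,looseness=1.1] (8);
\draw[thick,dashed] (1)--(4) (1)--(7) (4)--(7) (2)--(3) (2)--(8) (3)--(8);
\draw[thick,dashed] (5) to[bend left=35] (6);
\draw[thick,dashed] (5) to[bend right=35] (6);
\end{tikzpicture}
\caption{A planar pair with negative inner product for $n=3$. The edges of $G$ are solid and the edges of $H$ are dashed.}
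\label{fig:planar}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
For $n=3$, the value of~\eqref{eq:planar} is $-56/(3^95^7)<0$.

For $n=2$ and $n=4$, we may assume that $E$ is balanced, and by Lemma~\ref{lem:tensor} it suffices to show $\mathcal N(E)\ge0$. Extend the inner product bilinearly to $\mathbb C^n$.

When $n=2$, let $z_\pm=(e_1\pm ie_2)/\sqrt2$, so that $\ip{z_\pm}{z_\pm}=0$ and $\ip{z_+}{z_-}=1$. For $d\ge1$ the symmetric traceless tensors are spanned by $z_+^{\otimes d}$ and $z_-^{\otimes d}$, and hence
\[
\Pi_d=z_+^{\otimes d}\otimes z_-^{\otimes d}+z_-^{\otimes d}\otimes z_+^{\otimes d}.
\]
After expanding at each vertex, every term of $\mathcal N(E)$ is $0$ or $1$.

When $n=4$, we follow~\cite{BC}. Identify $\mathbb C^4$ with $U\otimes U$, where $U=\mathbb C^2$, so that the bilinear form is $\omega\otimes\omega$ for the standard alternating form $\omega$ on $U$. The subspace $\Sym^dU\otimes\Sym^dU$ consists of symmetric traceless tensors. Its dimension is $(d+1)^2$, so it contains all of them. If $S_d$ is the symmetrizer on $U^{\otimes d}$, then $S_d\otimes S_d$ and $\Pi_d$ are self-adjoint projections with the same image, and so they are equal. After orienting the edges arbitrarily, $\mathcal N(E)$ factors into two identical contractions over $U$. Each is built from $\omega$ and the $S_d$, and is therefore rational. Thus $\mathcal N(E)$ is the square of a rational number.
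\end{proof}

The counterexample has $m>n$, so it lies outside the range of Conjecture~\ref{conj:jp}, and it is special to dimension three. Our results leave the following questions open.

\begin{question}
Can $2^{28s}$ in Theorem~\ref{thm:main} be replaced by a polynomial in $s$? If $G\cup H$ is planar, is $\E[p_Gp_H]\ge0$ for every $n\ge4$?
\end{question}

By Corollary~\ref{cor:formula}, a positive answer to the first question would follow from~\eqref{eq:compare} with $R$ polynomial in $s$. This appears to require cancellations inside the cumulants of admissible sets, which Lemma~\ref{lem:bound} does not use.

\appendix

\section{Inner product of the planar example}\label{app:planar}

We prove~\eqref{eq:planar}. The contraction which arises is familiar from the cubic field theory of a traceless symmetric matrix~\cite{PL}, and we compute it directly.

Let $Q_v=x_vx_v^{\mathsf T}-I/n$, which is $\Pi_2x_v^{\otimes2}$ written as a matrix. Then
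\begin{align*}
p_G&=\tr(Q_1Q_2Q_5)\,\tr(Q_3Q_4Q_6)\,\tr(Q_7Q_8),\\
p_H&=\tr(Q_1Q_4Q_7)\,\tr(Q_2Q_3Q_8)\,\tr(Q_5Q_6).
\end{align*}
Let $T_1,\dots,T_N$ be an orthonormal basis of the symmetric traceless matrices, where $N=(n-1)(n+2)/2$. The array $t_{ijk}=\tr(T_iT_jT_k)$ is symmetric in its indices. By the proof of Lemma~\ref{lem:tensor}, the coordinates of $Q_v$ in this basis have covariance $\frac{2}{n(n+2)}I$. Therefore
\[
\E[p_Gp_H]=\Bigl(\frac{2}{n(n+2)}\Bigr)^8\sum_{i,j,k,a,b,c}t_{ijk}\,t_{iab}\,t_{jbc}\,t_{kca}.
\]
For a symmetric traceless matrix $X$, let $L_X$ be the operator on symmetric traceless matrices which sends $Y$ to the traceless part of $(XY+YX)/2$. The matrix of $L_{T_i}$ is $(t_{iab})_{a,b}$, so the sum above equals $\sum_{i,j,k}t_{ijk}\tr(L_{T_i}L_{T_j}L_{T_k})$.

To find the traces of powers of $L_X$, we may assume that $X$ is diagonal, with entries $\xi_1,\dots,\xi_n$ summing to zero. On off-diagonal matrices, $L_X$ has the eigenvalues $(\xi_a+\xi_b)/2$ for $a<b$. On traceless diagonal matrices, viewed as vectors, it acts as $(I-J/n)X$, where $J$ is the all-ones matrix. Adding the two contributions gives
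\begin{align*}
\tr L_X^2&=\Bigl(\frac{n-2}{4}+1-\frac2n\Bigr)\tr X^2=\frac{(n-2)(n+4)}{4n}\,\tr X^2,\\
\tr L_X^3&=\Bigl(\frac{n-4}{8}+1-\frac3n\Bigr)\tr X^3=\frac{n^2+4n-24}{8n}\,\tr X^3.
\end{align*}
The operators $L_X$ are self-adjoint, so $\tr(L_XL_YL_W)$ is symmetric in $X,Y,W$. Polarizing the second identity gives $\tr(L_{T_i}L_{T_j}L_{T_k})=\frac{n^2+4n-24}{8n}\,t_{ijk}$. The first identity gives $\sum_{i,j,k}t_{ijk}^2=\sum_i\tr L_{T_i}^2=\frac{(n-2)(n+4)}{4n}\,N$. Combining these,
\[
\E[p_Gp_H]=\Bigl(\frac{2}{n(n+2)}\Bigr)^8\cdot\frac{n^2+4n-24}{8n}\cdot\frac{(n-2)(n+4)}{4n}\cdot\frac{(n-1)(n+2)}{2},
\]
which simplifies to~\eqref{eq:planar}.

For large $n$ this is asymptotic to $4n^{-12}$, in agreement with Theorem~\ref{thm:main}. Here $m=8$, and the leading term $4n^4$ of $Z(G,H)$ comes from the four partitions into alternating 4-cycles.

\end{document}
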